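\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\V}{\mathbb{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\epsA}{\varepsilon_{\mathrm{A}}}
\newcommand{\ZHC}{Z_{\mathrm{HC}}}
\newcommand{\Rmin}{R_{\min}}

\title{Discretizing hard-constraint point processes:\\ a short proof and a corrected bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hard-sphere model and the Widom--Rowlinson model are Poisson point processes conditioned on minimum distances between particles.
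Friedrich, G\"obel, Katzmann, Krejca and Pappik bound the error made when the partition function of such a process on a star-convex region of $\R^d$ is replaced by that of a hard-core model on a finite point set.
We give a short and self-contained analysis of this error.
We view the hard-core model as the same process with an atomic intensity measure, and we apply one elementary inequality twice.

For $d=1$, we obtain their theorem with better constants.
For $d\ge2$, their theorem is false as stated: it claims an error of order $\eps^d$ when particles are moved by at most $\eps$, and we give an example with error of order $\eps$.
We prove the bound with this optimal linear order in every dimension.
Their quadratic bound on the number of grid points also fails for $d\ge2$.
Their main approximation theorem remains true for the full range of fugacities, and we derive it from the corrected bound.
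\end{abstract}

\section{Introduction}

Continuous spin systems describe particles that move freely in Euclidean space, subject to local interactions.
Much more is known about algorithms for their discrete counterparts, and in particular for the \emph{hard-core model}.
Given a graph $G$ with non-negative vertex weights $w$, its partition function is
\[
  \ZHC(G,w)=\sum_{I\text{ independent in }G}\ \prod_{v\in I}w(v).
\]
Friedrich, G\"obel, Katzmann, Krejca and Pappik~\cite{FGK21} transfer algorithms for this model to the hard-sphere and Widom--Rowlinson models by restricting the particles to a finite set of positions.
Their main theorem bounds the error of this restriction, and it is the subject of this article.
Our contributions are as follows.
\begin{itemize}
  \item We bound the error with a proof of about one page (Theorem~\ref{thm:main}), which uses no outside results.
  \item We show that for $d\ge2$ one term in the bound of~\cite{FGK21} is too small (Proposition~\ref{prop:linear}). In these dimensions we therefore do not prove the statement as printed. We prove a corrected one, whose order in that term is optimal.
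  \item We recover the main approximation theorem of~\cite{FGK21} in full (Theorem~\ref{thm:algo}).
\end{itemize}

\subsection{Hard-constraint point processes}

Fix a bounded measurable region $\V\subset\R^d$ of Lebesgue measure $\nu(\V)>0$, a set of types $[q]=\{1,\dots,q\}$, fugacities $\lambda\colon[q]\to\R_{\ge0}$, and a symmetric interaction matrix $R\in\R_{\ge0}^{q\times q}$.
A \emph{particle} is an element of $S=\R^d\times[q]$.
A tuple of particles $(x_1,i_1),\dots,(x_k,i_k)$ is \emph{$R$-valid} if $|x_a-x_b|\ge R(i_a,i_b)$ for all $a<b$.
We write $D_k(R)\subseteq S^k$ for the set of such tuples.

Let $\mu$ be the measure on $S$ that has density $\lambda(i)$ on $\V\times\{i\}$ and vanishes elsewhere.
The \emph{hard-constraint point process} $(\V,R,\lambda)$ is the Poisson process of intensity $\mu$, conditioned on being $R$-valid.
Its partition function is
\[
  Z(\V,R,\lambda)=1+\sum_{k\ge1}\frac{\mu^k(D_k(R))}{k!}.
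\]
Hard spheres of radius $r$ correspond to $q=1$ and $R=2r$.
The Widom--Rowlinson model with radii $r_1,\dots,r_q$ corresponds to $R(i,i)=0$ and $R(i,j)=r_i+r_j$ for $i\ne j$.
We set
\[
  \Lambda=\mu(S)=\sum_{i\in[q]}\lambda(i)\,\nu(\V),
\]
and we let $\Rmin$ be the least positive entry of $R$, or $\infty$ if there is none.

\subsection{Reduction to a discrete hard-core model}

Let $X\subset\V$ be finite and non-empty.
The graph $G_X$ has vertex set $X\times[q]$, and distinct vertices $(x,i)$ and $(y,j)$ are adjacent if $|x-y|<R(i,j)$.
The vertex $(x,i)$ has weight
\[
  \lambda_X(x,i)=w_i:=\lambda(i)\,\nu(\V)/|X|.
\]
The quality of $X$ is measured as follows.

\begin{definition}[\cite{FGK21}]
Let $\delta\in[0,1)$ and $\eps>0$.
A map $\Phi\colon\V\to X$ is a \emph{$\delta$-$\eps$-allocation} if it moves every point by at most $\eps$, and each fiber $\Phi^{-1}(x)$ is measurable with volume between $(1-\delta)\nu(\V)/|X|$ and $(1+\delta)\nu(\V)/|X|$.
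\end{definition}

The main theorem of~\cite[Section~1.2]{FGK21} assumes that $\V$ is star-convex and that $X$ has a $\delta$-$\eps$-allocation, where $\delta\le1/2$, $\eps\le\Rmin/2$ and $|X|\ge4\nu(\V)\max_i\lambda(i)$.
It asserts that
\begin{equation}\label{eq:claimed}
  \frac{|\ZHC(G_X,\lambda_X)-Z(\V,R,\lambda)|}{Z(\V,R,\lambda)}
  \le\exp\Bigg(\frac{8}{|X|}\sum_{i\in[q]}\lambda(i)^2\nu(\V)^2+\bigg(2\delta+\Big(\frac{4\eps}{\Rmin}\Big)^{d}\bigg)\Lambda\Bigg)-1 .
\end{equation}
The exponent $d$ comes from a slip in the last lemma of~\cite[Section~3.1]{FGK21}.
There, the shell between two dilates $b\V\subseteq a\V$ is assigned the volume $(a-b)^d\nu(\V)$, whereas its volume is $(a^d-b^d)\nu(\V)$.
With the correct volume, that argument gives~\eqref{eq:claimed} with $4d\eps/\Rmin$ in place of $(4\eps/\Rmin)^d$.
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $(\V,R,\lambda)$ be a hard-constraint point process with $\V$ star-convex, and let $X\subset\V$ have a $\delta$-$\eps$-allocation.
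Then
\[
  \big|\ln\ZHC(G_X,\lambda_X)-\ln Z(\V,R,\lambda)\big|
  \le\eta:=\frac{1}{2|X|}\sum_{i\in[q]}\lambda(i)^2\nu(\V)^2+\Big(\delta+\frac{2d\eps}{\Rmin}\Big)\Lambda .
\]
In particular, the left-hand side of~\eqref{eq:claimed} is at most $\e^{\eta}-1$.
\end{theorem}

Theorem~\ref{thm:main} needs none of the three side conditions on $\delta$, $\eps$ and $|X|$.
It implies~\eqref{eq:claimed} for $d=1$, and it implies the repaired form of~\eqref{eq:claimed} for every $d$, with all three terms improved.
By Proposition~\ref{prop:linear}, no bound of this form can have an exponent larger than $1$ on $\eps$.

The idea of the proof is to let the intensity be an arbitrary finite measure.
The hard-core model is then a hard-constraint process with an atomic intensity (Lemma~\ref{lem:atomic}).
The logarithm of the partition function changes by no more than the mass added to the intensity (Lemma~\ref{lem:mass}).
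One application of this inequality accounts for moving the particles.
A second accounts both for unequal fibers and for several particles landing on the same vertex.

We keep two ideas from~\cite{FGK21}: enclosing the rounded process between the processes with matrices $(1\pm\alpha)R$, and dilating $\V$ about its center.
Lemma~\ref{lem:mass} replaces their separate product inequalities for regions and for vertex weights, and Lemma~\ref{lem:atomic} replaces their multiset model.
Lemma~\ref{lem:mass} is a standard type of estimate for repulsive gases.
For intensities with a density, it also follows from the integral formula for $\ln Z$ used by Michelen and Perkins~\cite{MP22}.
Lemma~\ref{lem:atomic} is the familiar Poissonization of a Bernoulli variable.
Lattice and continuum gases have been treated together through general intensity measures before, for example by Fern\'andez, Groisman and Saglietti~\cite{FGS15}.
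What we add is the observation that these tools make the whole discretization bound immediate.

The discretization itself goes back to~\cite{FGKP21}, for hard spheres on a far finer grid.
Schuhmacher and Stucki~\cite{SS14} compare the laws of lattice and continuous Gibbs processes by Stein's method.
The later article~\cite{FGK25} proves a concentration result for random point sets, which does not apply to a prescribed $X$.
We do not know of an earlier correction of~\eqref{eq:claimed}.

\subsection{Approximation algorithms via canonical discretization}

For a cube $\V=[0,\ell)^d$, the \emph{canonical grid} with $n$ points per side is $X=\frac{\ell}{n}\{0,\dots,n-1\}^d$.
Let $B(i,j)$ be the volume of a ball of radius $R(i,j)$, and let $\|B\|_1=\max_i\sum_jB(i,j)$.
Applying Theorem~\ref{thm:main} to a fine enough grid gives the main algorithmic result of~\cite{FGK21}.

\begin{theorem}\label{thm:algo}
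Fix $d$, $q$, $R$ and a fugacity $\lambda$, common to all types, with $\lambda\|B\|_1<\e$.
Let $\V=[0,\ell)^d$ with $\ell\ge1$, and let $\epsA\in(0,1]$.
Then $Z(\V,R,\lambda)$ has a randomized $\epsA$-approximation in time $\mathrm{poly}(\nu(\V)/\epsA)$ and a deterministic one in time $(\nu(\V)/\epsA)^{O(\ln(\nu(\V)/\epsA))}$.
\end{theorem}

With the recent hard-core algorithm of Yin and Zhang~\cite{YZ26}, the same reduction makes the deterministic running time polynomial as well.
Quasi-polynomial deterministic algorithms that work directly in the continuum, and reach larger fugacities for hard spheres, are due to Jenssen, Michelen and Ravichandran~\cite{JMR22}.

\subsection{Discussion and future directions}

Our grid has $O(\nu(\V)^{d+1}/\epsA^d)$ points.
In~\cite[Section~5]{FGK21}, inequality~\eqref{eq:claimed} is used to conclude that every canonical grid with at least $C\nu(\V)^2/\epsA$ points suffices, for a constant $C$.
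Proposition~\ref{prop:grid} refutes this for $d\ge2$, although quadratically many \emph{random} points do suffice for hard spheres~\cite{FGK25}.
It would be interesting to determine the true rate for the grid.
This is related to counting lattice points in balls, as was observed in the physics literature~\cite{MKF05}.
We do not revisit the results of~\cite{FGK21} on sampling and on random point sets.

\section{Preliminaries}

We write $\B(r)$ for a ball of radius $r$ in $\R^d$.
A region is \emph{star-convex} if it has a point, its \emph{center}, from which the segment to every other point stays in the region.
For measures, $\xi\le\sigma$ means that $\sigma-\xi$ is a measure.
An \emph{$\eps$-approximation} of $z>0$ is a number between $\e^{-\eps}z$ and $\e^{\eps}z$, and a randomized one has to be correct with probability at least $3/4$.
Running times count arithmetic operations and comparisons.

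The following known results are used only in Section~\ref{sec:algo}.

\begin{theorem}\label{thm:known}
Fix $\gamma\in(0,1)$.
Let $G$ have $N$ vertices and maximum degree at most $\Delta$, where $\Delta\ge3$, and let all vertices have the same weight $w\le(1-\gamma)\lambda_{\mathrm c}(\Delta)$, where $\lambda_{\mathrm c}(\Delta)=(\Delta-1)^{\Delta-1}/(\Delta-2)^{\Delta}$.
For $\eps\in(0,1)$, an $\eps$-approximation of $\ZHC(G,w)$ can be computed
\begin{enumerate}
  \item[(a)] with randomization in time $\mathrm{poly}(N/\eps)$, by~\cite[Theorem~1.3]{CFYZ21} and self-reducibility~\cite{JVV86};
  \item[(b)] deterministically in time $(N/\eps)^{O(\ln\Delta)}$, by~\cite{Wei06};
  \item[(c)] deterministically in time $\mathrm{poly}(N/\eps)$, by the preprint~\cite[Theorem~1]{YZ26}.
\end{enumerate}
The implied constants depend only on $\gamma$.
\end{theorem}

\section{Point processes with general intensities}\label{sec:general}

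For any finite measure $\sigma$ on $S$, let
\[
  Z(\sigma,R)=\sum_{k\ge0}\frac{\sigma^k(D_k(R))}{k!}
  \qquad\text{and}\qquad
  F(\sigma,R)=\ln Z(\sigma,R),
\]
where the term for $k=0$ is $1$.
Thus $Z(\V,R,\lambda)=Z(\mu,R)$ and $0\le F(\sigma,R)\le\sigma(S)$.

\begin{lemma}\label{lem:mass}
Let $\sigma$ and $\sigma'$ have total mass at most $M$, and suppose $\xi\le\sigma$ and $\xi\le\sigma'$.
Then
\[
  |F(\sigma,R)-F(\sigma',R)|\le M-\xi(S).
\]
\end{lemma}

\begin{proof}
Write $\sigma=\xi+\zeta$.
The set $D_k(R)$ is invariant under permuting the particles, and it is contained in $D_j(R)\times S^{k-j}$ for each $j\le k$.
Expanding $(\xi+\zeta)^k$ therefore gives
\[
  \xi^k(D_k(R))\le\sigma^k(D_k(R))\le\sum_{j=0}^k\binom kj\,\xi^j(D_j(R))\,\zeta(S)^{k-j}.
\]
Dividing by $k!$ and summing over $k$ yields $Z(\xi,R)\le Z(\sigma,R)\le Z(\xi,R)\,\e^{\zeta(S)}$.
Hence $F(\sigma,R)$ lies in the interval from $F(\xi,R)$ to $F(\xi,R)+M-\xi(S)$, and so does $F(\sigma',R)$.
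\end{proof}

The first application of this lemma is the only step that uses star-convexity.

\begin{lemma}\label{lem:scale}
If $\V$ is star-convex, then $|F(\mu,sR)-F(\mu,R)|\le d(1-s)\Lambda$ for every interaction matrix $R$ and every $s\in(0,1]$.
\end{lemma}

\begin{proof}
Translate the center of $\V$ to the origin, so that $s\V\subseteq\V$.
Let $\mu_s$ be the image of $\mu$ under $(x,i)\mapsto(sx,i)$.
A tuple is $R$-valid exactly if its image is $sR$-valid, so $F(\mu_s,sR)=F(\mu,R)$.
The measure $\mu_s$ has mass $\Lambda$, and its density on $s\V\times\{i\}$ is $s^{-d}\lambda(i)\ge\lambda(i)$.
Thus $\mu$ and $\mu_s$ both dominate the restriction of $\mu$ to $s\V\times[q]$, which has mass $s^d\Lambda$.
Lemma~\ref{lem:mass} gives $|F(\mu,sR)-F(\mu_s,sR)|\le(1-s^d)\Lambda\le d(1-s)\Lambda$.
\end{proof}

\section{Discretization and convergence}\label{sec:main}

\subsection{The hard-core model as a point process}

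Let $\omega$ be the measure on $X\times[q]$ with atoms
\[
  \omega(x,i)=\begin{cases}w_i&\text{if }R(i,i)>0,\\ \ln(1+w_i)&\text{if }R(i,i)=0.\end{cases}
\]

\begin{lemma}\label{lem:atomic}
We have $Z(\omega,R)=\ZHC(G_X,\lambda_X)$.
\end{lemma}

\begin{proof}
Group the tuples by the number $c(v)$ of times they contain each vertex $v$.
By the multinomial theorem, $Z(\omega,R)$ is the sum of $\prod_v\omega(v)^{c(v)}/c(v)!$ over all $c$ that describe valid tuples.
These are the $c$ whose support is independent in $G_X$ and that satisfy $c(x,i)\le1$ whenever $R(i,i)>0$.
Now fix the support and sum over the multiplicities.
A vertex $v=(x,i)$ of the support contributes the factor $\omega(v)$ if $R(i,i)>0$, and the factor $\e^{\omega(v)}-1$ otherwise.
In both cases this is $w_i$.
\end{proof}

\subsection{Bounding the discretization error}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:atomic}, we have to show $|F(\omega,R)-F(\mu,R)|\le\eta$.
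Both $\omega$ and $\mu$ have mass at most $\Lambda$, so both values lie in $[0,\Lambda]$.
We may therefore assume that $\alpha:=2\eps/\Rmin<1$.
Let $\Phi$ be the allocation, and let $\mu_\Phi$ be the image of $\mu$ under $(y,i)\mapsto(\Phi(y),i)$.

We first compare $\mu_\Phi$ with $\mu$.
The map $\Phi$ changes each distance by at most $2\eps$, and $2\eps\le\alpha R(i,j)$ whenever $R(i,j)>0$.
Hence every $(1+\alpha)R$-valid tuple has an $R$-valid image, and every tuple with an $R$-valid image is $(1-\alpha)R$-valid.
It follows that
\[
  F(\mu,(1+\alpha)R)\le F(\mu_\Phi,R)\le F(\mu,(1-\alpha)R).
\]
Apply Lemma~\ref{lem:scale} to the matrix $R$ with $s=1-\alpha$, and to the matrix $(1+\alpha)R$ with $s=1/(1+\alpha)$.
In both cases $1-s\le\alpha$, so both outer terms are within $d\alpha\Lambda$ of $F(\mu,R)$.
Thus
\begin{equation}\label{eq:positions}
  |F(\mu_\Phi,R)-F(\mu,R)|\le d\alpha\Lambda .
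\end{equation}

Next we compare $\mu_\Phi$ with $\omega$.
The atom of $\mu_\Phi$ at $(x,i)$ is $\lambda(i)\,\nu(\Phi^{-1}(x))\ge(1-\delta)w_i$, so both measures dominate $(1-\delta)\omega$.
Since $\ln(1+w)\ge w-w^2/2$ for $w\ge0$, Lemma~\ref{lem:mass} gives
\begin{equation}\label{eq:masses}
  |F(\omega,R)-F(\mu_\Phi,R)|\le\Lambda-(1-\delta)\,\omega(S)\le\frac{|X|}{2}\sum_{i\in[q]}w_i^2+\delta\Lambda .
\end{equation}
The right-hand sides of~\eqref{eq:positions} and~\eqref{eq:masses} add up to $\eta$.
The last claim of the theorem follows from $1-\e^{-\eta}\le\e^{\eta}-1$.
\end{proof}

\section{Tightness of the error bound}

The two examples in this section are not needed for Theorem~\ref{thm:main}.
They show that the stronger claims of~\cite{FGK21} cannot be proved.
In both, $q=1$ and $\lambda=1$, and we omit the type from the notation.
The first example is a slightly shrunken grid.

\begin{proposition}\label{prop:linear}
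Let $d\ge1$, $\V=[0,1)^d$ and $R=1/4$.
There is a constant $c>0$, depending only on $d$, such that for every integer $m\ge72d$ some $X\subset\V$ of size $m^d$ has a $0$-$(9d/m)$-allocation and satisfies
\[
  Z(\V,R,\lambda)-\ZHC(G_X,\lambda_X)\ge\frac cm\,Z(\V,R,\lambda).
\]
\end{proposition}

\begin{proof}
Let $g(y)=\lfloor my\rfloor/m$, taken coordinatewise.
Set $t=8\sqrt d/m$, $\Phi=(1-t)g$ and $X=\Phi(\V)$.
Every fiber of $\Phi$ is a cube of volume $m^{-d}$, and $|y-\Phi(y)|\le\sqrt d/m+t\sqrt d\le9d/m$.
So $\Phi$ is an allocation as required.
Moreover $\mu_\Phi=\omega$, and hence $\ZHC(G_X,\lambda_X)=Z(\mu_\Phi,R)$ by Lemma~\ref{lem:atomic}.

The vectors $y-y'$ and $g(y)-g(y')$ differ by less than $1/m$ in each coordinate.
If $|\Phi(y)-\Phi(y')|\ge1/4$, then
\[
  |y-y'|\ge\frac{1}{4(1-t)}-\frac{\sqrt d}{m}\ge\frac{1+t}{4}-\frac{\sqrt d}{m}\ge\frac14+\frac1m=:R'.
\]
Therefore $Z(\mu_\Phi,R)\le Z(\mu,R')$.
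Every term of the series $Z(\mu,R)-Z(\mu,R')$ is non-negative.
We keep only the term $k=2$ and restrict the first particle to $[1/3,2/3]^d$.
Because $R'<1/3$, this gives
\[
  Z(\mu,R)-Z(\mu,R')\ge\frac{\nu(\B(R'))-\nu(\B(R))}{2\cdot3^d}\ge\frac{d\,4^{1-d}\,\nu(\B(1))}{2\cdot3^d\,m}.
\]
The claim follows since $Z(\mu,R)\le\e$.
\end{proof}

These instances satisfy all hypotheses of~\eqref{eq:claimed}.
Its right-hand side equals $\exp\big((8+(144d)^d)m^{-d}\big)-1=O(m^{-d})$, while its left-hand side is at least $c/m$.
So~\eqref{eq:claimed} fails for every $d\ge2$ once $m$ is large, and changing its constants does not help.

The second example concerns the canonical grid itself.

\begin{proposition}\label{prop:grid}
Let $d\ge2$, $R=1$ and $c=2^{-d-1}\e^{-2\cdot3^d}$.
For all integers $k\ge1$ and $L\ge4$, there is an $\ell\in(L-1,L]$ such that the canonical grid $X$ in $\V=[0,\ell)^d$ with $5^kL$ points per side satisfies
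\[
  \big|\ln\ZHC(G_X,\lambda_X)-\ln Z(\V,R,\lambda)\big|\ge c\,k\,\frac{\nu(\V)^2}{|X|}.
\]
\end{proposition}

\begin{proof}
Let $m=5^k$ and index the grid by $\{0,\dots,mL-1\}^d$.
For $\ell=L$, the vertex weight is $w=m^{-d}$, and indices $a\ne b$ are adjacent if $|a-b|<m$.
Call this graph $G$.
For $\ell$ slightly below $L$, they are adjacent if $|a-b|\le m$.
Call this graph $G^+$.
The vertex weight is continuous in $\ell$, and so is $Z(\V,R,\lambda)$ by Lemma~\ref{lem:mass}.
It therefore suffices to prove
\begin{equation}\label{eq:jump}
  \ln\ZHC(G,w)-\ln\ZHC(G^+,w)>2c\,k\,L^{2d}/|X|,
\end{equation}
since the error then exceeds half of this bound either at $\ell=L$ or just below $L$.

The Gaussian integers $(2+\mathrm i)^j(2-\mathrm i)^{2k-j}$ for $0\le j\le2k$ have modulus $m$, and they are distinct by unique factorization.
Hence $\mathbb Z^d$ has at least $2k+1$ vectors of length $m$.
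Each of them can be added to any of the $((L-2)m)^d\ge(mL/2)^d$ indices in $\{m,\dots,(L-1)m-1\}^d$ without leaving the grid.
So $G^+$ has more than $k(mL/2)^d$ edges that are not in $G$.

Insert these edges one at a time.
Inserting $uv$ into the current graph $H$ removes the independent sets that contain both $u$ and $v$.
Their total weight is $w^2\ZHC(H-U,w)$, where $U$ consists of $u$, $v$ and their neighbors.
As $|U|\le2(3m)^d$, we have
\[
  \ZHC(H,w)\le(1+w)^{|U|}\ZHC(H-U,w)\le\e^{2\cdot3^d}\ZHC(H-U,w).
\]
Each insertion thus lowers $\ln\ZHC$ by at least $w^2\e^{-2\cdot3^d}$.
Multiplying by the number of edges and using $|X|=(mL)^d$ gives~\eqref{eq:jump}.
\end{proof}

Fix any $C\ge1$, take $L=\lfloor5^k/C\rfloor$, and let $k\to\infty$.
The resulting grids have at least $C^d\nu(\V)^2$ points, and $|X|/\nu(\V)^2$ tends to $C^d$.
Their error is unbounded, so no quadratic number of grid points guarantees even a constant-factor approximation.

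\section{Efficient approximation}\label{sec:algo}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
If $R=0$, then $Z(\V,R,\lambda)=\e^{\Lambda}$, so assume $R\ne0$.
For a small constant $c\in(0,1]$, let $X$ be the canonical grid with $n=\lceil\ell\,\nu(\V)/(c\,\epsA)\rceil$ points per side.
Its spacing is $h=\ell/n\le c\,\epsA/\nu(\V)\le c$, and its size is $\nu(\V)h^{-d}=O(\nu(\V)^{d+1}/\epsA^d)$.
Rounding down is a $0$-$(\sqrt d\,h)$-allocation.
For small enough $c$, the error in Theorem~\ref{thm:main} is
\[
  \eta=\Big(\frac{q\lambda^2h^d}{2}+\frac{2d^{3/2}q\lambda h}{\Rmin}\Big)\nu(\V)\le\frac{\epsA}{2}.
\]

It remains to approximate $\ZHC(G_X,\lambda_X)$, in which every vertex has weight $w=\lambda h^d$.
Suppose $R(i,j)>0$, and consider the neighbors $(y,j)$ of a vertex $(x,i)$.
The cubes $y+[0,h)^d$ are disjoint, and they lie in the ball around $x$ of radius $R(i,j)+\sqrt d\,h\le(1+\sqrt d\,h/\Rmin)R(i,j)$.
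Comparing volumes and summing over $j$, the maximum degree of $G_X$ is at most
\[
  \Delta=\Big\lceil h^{-d}\big(1+\sqrt d\,h/\Rmin\big)^d\|B\|_1\Big\rceil .
\]
As $h\to0$, we have $\Delta\to\infty$ and $w\Delta\to\lambda\|B\|_1<\e$.
So for small enough $c$ we have $\Delta\ge3$ and $w\le(1-\gamma)\e/\Delta$, with a constant $\gamma>0$.
Moreover,
\[
  \lambda_{\mathrm c}(\Delta)=\frac1{\Delta-2}\Big(1+\frac1{\Delta-2}\Big)^{\Delta-1}>\frac{\e}{\Delta}.
\]
Both $\Delta$ and the number of vertices are polynomial in $\nu(\V)/\epsA$.
Parts~(a) and~(b) of Theorem~\ref{thm:known}, applied with accuracy $\epsA/2$, give the two algorithms.
Part~(c) gives a deterministic algorithm with polynomial running time.
\end{proof}

\begin{thebibliography}{FGKKP25}

\bibitem[CFYZ21]{CFYZ21}
X.~Chen, W.~Feng, Y.~Yin and X.~Zhang.
Rapid mixing of Glauber dynamics via spectral independence for all degrees.
\emph{Proc.\ of FOCS}, 2021. arXiv:2105.15005.

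\bibitem[FGKKP21]{FGK21}
T.~Friedrich, A.~G\"obel, M.~Katzmann, M.~S.~Krejca and M.~Pappik.
Algorithms for hard-constraint point processes via discretization.
arXiv:2107.08848. All references are to the arXiv text.

\bibitem[FGKKP25]{FGK25}
T.~Friedrich, A.~G\"obel, M.~Katzmann, M.~S.~Krejca and M.~Pappik.
Sampling repulsive Gibbs point processes using random graphs.
\emph{Combinatorics, Probability and Computing} 34:63--89, 2025.

\bibitem[FGKP21]{FGKP21}
T.~Friedrich, A.~G\"obel, M.~S.~Krejca and M.~Pappik.
A spectral independence view on hard spheres via block dynamics.
\emph{Proc.\ of ICALP}, 2021. arXiv:2102.07443.

\bibitem[FGS15]{FGS15}
R.~Fern\'andez, P.~Groisman and S.~Saglietti.
Stability of gas measures under perturbations and discretizations.
arXiv:1508.04183, 2015.

\bibitem[JMR22]{JMR22}
M.~Jenssen, M.~Michelen and M.~Ravichandran.
Quasipolynomial-time algorithms for Gibbs point processes.
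arXiv:2209.10453, 2022.

\bibitem[JVV86]{JVV86}
M.~Jerrum, L.~G.~Valiant and V.~V.~Vazirani.
Random generation of combinatorial structures from a uniform distribution.
\emph{Theoretical Computer Science} 43:169--188, 1986.

\bibitem[MKF05]{MKF05}
S.~Moghaddam, Y.~C.~Kim and M.~E.~Fisher.
Convergence of fine-lattice discretization for near-critical fluids.
arXiv:cond-mat/0502169, 2005.

\bibitem[MP22]{MP22}
M.~Michelen and W.~Perkins.
Strong spatial mixing for repulsive point processes.
arXiv:2202.08753, 2022.

\bibitem[SS14]{SS14}
D.~Schuhmacher and K.~Stucki.
Gibbs point process approximation: total variation bounds using Stein's method.
\emph{The Annals of Probability} 42(5):1911--1951, 2014.

\bibitem[Wei06]{Wei06}
D.~Weitz.
Counting independent sets up to the tree threshold.
\emph{Proc.\ of STOC}, 140--149, 2006.

\bibitem[YZ26]{YZ26}
Y.~Yin and X.~Zhang.
Deterministic approximate counting beyond bounded degree.
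arXiv:2611.41741, 2026.

\end{thebibliography}

\end{document}
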